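\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ut}{\underline{t}}

\title{Smooth densities for the Boltzmann-Enskog equation without cutoff (measure data, vacuum, and the Euler scheme in total variation distance)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}
We study the spatially inhomogeneous Boltzmann-Enskog equation in dimension three, without angular cutoff. The collision kernels include all hard and moderately soft inverse power laws, and the spatial kernel is H\"older continuous with compact support. This is a Boltzmann type jump equation with a state-dependent intensity, unbounded and non-smooth coefficients, and a degenerate noise. We prove that every measure solution with finite velocity moments is transported freely up to the first time at which two different velocities come within range. At all later times it has full support and a density which is $C^\infty$ in time, position and velocity. We assume no smallness, no entropy bound, no lower bound on the density and no uniqueness. We also prove that a tamed Euler scheme converges to such solutions along subsequences, in total variation distance, without any added Gaussian noise.

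\textbf{Key words:}
Boltzmann-Enskog equation, Measure solutions, Smooth density, Kinetic jump process, Euler scheme, Total variation distance

\tableofcontents

\section{Introduction}
The object of this paper is the Boltzmann-Enskog equation
\begin{equation}
\partial_tf+v\cdot\nabla_xf=Q(\beta*_xf,f),\qquad (x,v)\in\R^3\times\R^3. \label{BE}
\end{equation}
Here $Q$ is Boltzmann's collision operator with kernel $|v-v_*|^\gamma b(\theta)$, where $b(\theta)$ behaves like $\theta^{-1-2s}$ near $0$. The function $\beta\geq0$ has compact support, and particles located at $x$ and $x_*$ collide at a rate proportional to $\beta(x-x_*)$. Such models go back to Morgenstern \cite{Mo} and Povzner \cite{Po}. The associated stochastic equation is
\begin{equation}
X_t=X_0+\int_0^tV_r\,dr,\qquad
V_t=V_0+\int_0^t\!\!\int w(V_{r-}-v_*,\theta,e)\,1_{\{y\leq\beta(X_r-x_*)|V_{r-}-v_*|^\gamma\}}\,dN. \label{SDE}
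\end{equation}
In it, $w$ is the velocity change in a collision (see (\ref{w})), $N$ is a Poisson point measure with intensity $f_r(dx_*,dv_*)\,b(\theta)d\theta\,de\,dy\,dr$, and $f_r$ is the law of $(X_r,V_r)$. The integral has to be compensated when $s\geq1/2$. This process was constructed in \cite{ARS} and \cite{FRS}, and uniqueness criteria are given in \cite{FRS2}. Alfonsi and Bally \cite{AB} treat it, with truncated coefficients, within their theory of McKean-Vlasov and Boltzmann type equations.

Our starting point is the work of Qin \cite{Qin}. For equations of that type with smooth bounded jump coefficients and an elliptic noise, \cite{Qin} obtains a smooth density and the convergence of the Euler scheme in total variation distance. The intensity is not allowed to depend on the state, and \cite{Qin} points out that this excludes the physical Boltzmann equation. Equation (\ref{SDE}) has such an intensity, and three further difficulties. Its coefficients are unbounded, and they are not smooth at $v=v_*$. Its noise acts on the velocity only. Finally, the noise is produced by the solution itself, so it disappears in vacuum.

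Let us recall what is known about regularity. For the spatially homogeneous equation with measure data, Bally and Fournier \cite{BF} obtained a density in dimension two, using the calculus of \cite{BC}, and Fournier \cite{Fo} obtained Besov regularity in dimension three. Smooth solutions were constructed in \cite{MWY}; see also \cite{TW} for Debye-Yukawa kernels. For the local inhomogeneous equation, which corresponds to $\beta=\delta_0$, Imbert and Silvestre \cite{IS} proved $C^\infty$ estimates for classical solutions, conditionally on pointwise bounds for mass, energy and entropy and on the absence of vacuum. Linear kinetic jump operators with smooth kernels are studied in \cite{HPZ}. For the Landau analogue of (\ref{BE}), global smooth solutions with regular data and moderately soft potentials are built in \cite{GG}. For (\ref{BE}) itself, the closest result we know is due to Ennis, R\"udiger and Sundar \cite{ERS}, who show that the velocity marginal has a density in a Besov space. To our knowledge, even the absolute continuity of the joint law of $(X_t,V_t)$ was open for singular data.

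We settle the regularity problem for (\ref{BE}) in the range $-\min(1,2s)<\gamma\leq1$, for solutions with finite velocity moments. Let $t_*$ be the first time at which two different velocities are within range of each other. We prove (see \textbf{Theorem \ref{T1}}) that \emph{every} such measure solution satisfies
\begin{equation}
f_t\ \text{is the free transport of }f_0\ \text{ for }t\leq t_*,\qquad f\in C^\infty\ \text{ and }\ \supp f_t=\R^6\ \text{ for }t>t_*. \label{dich}
\end{equation}
The initial law may be a sum of Dirac masses surrounded by vacuum, and $\beta$ only needs to be H\"older continuous. We then prove (see \textbf{Theorem \ref{T2}}) that a tamed Euler scheme has subsequences which converge to solutions, and that at a terminal time $T>t_*$ this convergence holds in total variation distance. In particular, global smooth solutions exist for arbitrarily large data. We do not treat the local equation $\beta=\delta_0$ or very soft potentials. For the scheme, we bound the local total variation error by a power of the weak error, and we do not obtain an explicit order in the time step.

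\bigskip

The strategy is the following. We first show that a single encounter fills the whole phase space at once. This provides a non-degenerate noise after $t_*$. The geometry is that of \cite{PW} and \cite{HST}, but here it has to be carried out for measures.

Next we test the solution against a function oscillating at scale $h$, and we evolve this function backward with coefficients frozen on small cells. The frozen noise destroys the oscillation in a very short time. Freezing is the idea of Fournier and Printems \cite{FP} and of Debussche and Romito \cite{DR}; its combination with a frequency decomposition for kinetic operators appears in \cite{HWZ}. Used alone, it gives only a small amount of regularity, limited by the H\"older exponent of the coefficients.

The main point is that this limit can be removed. We write the freezing error as $\iint\mathcal R(z,z_*)f(dz)f(dz_*)$ with a kernel $\mathcal R$ which is small pointwise. Since collisions are invariant under a simultaneous translation of both particles, $\mathcal R$ is exactly orthogonal to $f^{\rm lo}\otimes f^{\rm lo}$, where $f^{\rm lo}$ is the low frequency part of $f$. This is a cancellation of the kind used in Bony's paraproduct \cite{Bo}. The error is therefore proportional to the high frequency part of $f$, and the same fixed gain can be repeated indefinitely. The coefficients are never differentiated.

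Section 2 contains the hypotheses, the results and some examples. In Section 3 we state four lemmas and deduce the theorems from them. Three of the lemmas are proved in Section 4. The fourth, on the moments of the scheme, is proved in the Appendix.

\section{Main results}
\subsection{Basic notations and the main equation}
We fix $T>0$. We write $z=(x,v)$, $z_*=(x_*,v_*)$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The free flow is $\Theta_tz=(x+tv,v)$. For a signed measure $\mu$ on $\R^6$ and $\rho>0$, we put
\[
\|\mu\|_\rho=|\mu|(\{|x|<\rho\}\times\R^3).
\]
For probability measures, $d_{TV}(\mu,\mu')=|\mu-\mu'|(\R^6)$, and $d_{BL}(\mu,\mu')$ is the supremum of $\langle\mu-\mu',\varphi\rangle$ over the $1$-Lipschitz functions $\varphi$ bounded by $1$.

For $u\neq0$, let $\mathbb S_u$ be the unit circle orthogonal to $u$, with arc length $de$. A collision with relative velocity $u=v-v_*$, angle $\theta\in(0,\pi]$ and direction $e\in\mathbb S_u$ changes $(v,v_*)$ into $(v+w,v_*-w)$, where
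\begin{equation}
w=w(u,\theta,e)=-\frac{1-\cos\theta}{2}\,u+\frac{\sin\theta}{2}\,|u|\,e,\qquad |w|=|u|\sin\frac\theta2. \label{w}
\end{equation}
It preserves $v+v_*$ and turns $u$ by the angle $\theta$. For $0<\varepsilon\leq\pi$ we define
\[
\A_u^\varepsilon\varphi(z)=|u|^\gamma\int_0^\varepsilon b(\theta)\int_{\mathbb S_u}\big(\varphi(x,v+w)-\varphi(x,v)\big)\,de\,d\theta,\qquad \A_0^\varepsilon=0,\qquad\A_u=\A_u^\pi.
\]
We denote by $\mu_u^\varepsilon$ the image of $|u|^\gamma1_{\{\theta\leq\varepsilon\}}b(\theta)\,d\theta\,de$ under $w$, and $\mu_u=\mu_u^\pi$. Since $\int e\,de=0$, Taylor's formula gives, for $G\in C^2(\R^3)$,
\begin{equation}
\Big|\int_{\mathbb S_u}(G(w)-G(0))\,de\Big|\leq C\theta^2\Big(|u|\,|\nabla G(0)|+|u|^2\sup_{|y|\leq\theta|u|/2}|\nabla^2G(y)|\Big). \label{taylor}
\end{equation}
Under the hypotheses below, it follows that for $\varphi\in C_b^2$ the function $\A_u\varphi(z)$ is continuous in $(u,z)$ and bounded by $C(|u|^{\gamma+1}+|u|^{\gamma+2})$.

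\begin{definition}
A \emph{solution} is a weakly continuous family $(f_t)_{t\in[0,T]}$ of probability measures on $\R^6$ such that
\begin{equation}
\sup_{t\leq T}\int\langle v\rangle^pf_t(dz)<\infty\quad\text{for every }p\geq1, \label{mom}
\end{equation}
and such that, for every $\varphi\in C_b^2(\R^6)$ and $t\leq T$,
\begin{equation}
\langle f_t,\varphi\rangle=\langle f_0,\varphi\rangle+\int_0^t\Big(\langle f_r,v\cdot\nabla_x\varphi\rangle+\iint\beta(x-x_*)\A_{v-v_*}\varphi(z)f_r(dz)f_r(dz_*)\Big)dr. \label{weak}
\end{equation}
\end{definition}
As usual, (\ref{weak}) extends to test functions which depend smoothly on time. By It\^o's formula, it is satisfied by the laws of any solution of (\ref{SDE}) for which (\ref{mom}) holds.

\subsection{Hypotheses}
The following two hypotheses are in force throughout the paper.

\textbf{Hypothesis 2.1} (\textbf{Collision kernel})
We have $0<s<1$ and $-\min(1,2s)<\gamma\leq1$. The function $b\geq0$ is measurable, and there are $c_0,C_0>0$ and $\theta_0\in(0,1]$ such that
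\[
b(\theta)\leq C_0\theta^{-1-2s}\ \text{ on }(0,\pi],\qquad b(\theta)\geq c_0\theta^{-1-2s}\ \text{ on }(0,\theta_0].
\]

\textbf{Hypothesis 2.2} (\textbf{Spatial kernel})
The function $\beta:\R^3\to\R_+$ is even, not identically zero, H\"older continuous of some order $\alpha\in(0,1]$, and supported in a ball $\{|x|\leq r_\beta\}$.

\medskip
We will use the two exponents
\begin{equation}
\kappa=\min(s,\gamma+2s,\alpha),\qquad\delta=\frac{s\kappa}{12}. \label{kd}
\end{equation}

\begin{remark}
The condition $\gamma>-1$ makes the drift $|u|^\gamma u$ continuous, so that (\ref{weak}) is meaningful for measures. A decay assumption such as (\ref{mom}) is natural: for the local equation with soft potentials, slowly decaying data may gain only finitely many derivatives \cite{HJ}.
\end{remark}

\subsection{Regularity of the solutions}
The \emph{first encounter time} of a solution is
\[
t_*=\inf\Big\{t\in[0,T]:\iint\beta(x-x_*)|v-v_*|f_t(dz)f_t(dz_*)>0\Big\},\qquad\inf\emptyset=T.
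\]

\begin{theorem}\label{T1}
Assume \textbf{Hypotheses 2.1} and \textbf{2.2}, and let $f$ be any solution.

a) For $t\leq t_*$, $f_t$ is the image of $f_0$ under $\Theta_t$.

b) For $t_*<t\leq T$, the measure $f_t$ has support $\R^6$ and has a density $p_t(x,v)$. This density is of class $C^\infty$ on $(t_*,T]\times\R^6$. For every $t_0>t_*$, every $\rho,q>0$ and every derivative $\partial$ of any order in $(t,x,v)$,
\begin{equation}
\sup_{t_0\leq t\leq T}\ \sup_{|x|\leq\rho}\ \sup_{v\in\R^3}\ \langle v\rangle^q|\partial p_t(x,v)|<\infty. \label{smooth}
\end{equation}

c) If $\supp f_0$ contains two points $z,z_*$ with $v\neq v_*$ and $\beta(x-x_*+t(v-v_*))>0$ for some $t\in[0,T]$, then $t_*\leq t$.
\end{theorem}

Consequently, any weak approximation of $f_t$, for instance the empirical measure of a particle system, yields an approximation in total variation with almost the same rate. The operator $S_h$ below is the convolution with an explicit Schwartz kernel, defined in Section 3.1. It is a super kernel in the sense of \cite{BCP}.

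\begin{corollary}\label{C}
Let $t>t_*$, $\rho>0$ and $0<\varepsilon<1$. There is $C$ such that, for every probability measure $\hat f$ with $d_{BL}(\hat f,f_t)\leq r$, where $0<r\leq1$,
\[
\|S_h\hat f-f_t\|_\rho\leq Cr^{1-\varepsilon},\qquad h=r^{\varepsilon/3}.
\]
\end{corollary}

\subsection{The Euler scheme}
Let $\Delta=T/n\leq1$ and $\ut=\Delta\lfloor t/\Delta\rfloor$. For hard potentials the drift grows faster than linearly, so we cap the collision rate, in the spirit of the tamed schemes of \cite{HJK}. We put
\[
\lambda(u)=\min(1,\Delta^{-1/2}|u|^{-\gamma})\ \text{ if }\gamma>0,\qquad\lambda(u)=1\ \text{ if }\gamma\leq0.
\]
This function is $1$-Lipschitz and satisfies $\min(1,|u|^{-1})\leq\lambda(u)\leq1$.

The scheme $Z^n_t=(X_t^n,V_t^n)$, with law $f^n_t$, starts from $f_0$ and satisfies $X_t^n=X_0^n+\int_0^tV_r^ndr$. On each interval of the grid, conditionally on the past, $V^n$ evolves as the L\'evy process with generator
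\begin{equation}
\int\beta(X^n_{\ut}-x_*)\,\lambda(V^n_{\ut}-v_*)\,\A_{V^n_{\ut}-v_*}\ f^n_{\ut}(dz_*). \label{euler}
\end{equation}
Thus the jump amplitudes, the intensity and the law of the partner are all frozen at the last grid point.

\begin{theorem}\label{T2}
Assume \textbf{Hypotheses 2.1} and \textbf{2.2}, and let $f_0$ be a probability measure with velocity moments of all orders.

a) Every subsequence of $(f^n)$ has a further subsequence along which $\sup_{t\leq T}d_{BL}(f_t^n,f_t)\to0$, where $f$ is a solution starting from $f_0$.

b) Along such a subsequence, if $t_*<T$, then $d_{TV}(f_T^n,f_T)\to0$. More precisely, for every $\rho>0$ there is $C$ such that, for $n$ large enough,
\begin{equation}
\|f_T^n-f_T\|_\rho\leq C\big(d_{BL}(f_T^n,f_T)+\Delta\big)^{\delta/4}. \label{TV}
\end{equation}
\end{theorem}
\begin{remark}
Whenever the solution is unique, the whole sequence converges.
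\end{remark}

\subsection{Some examples}
\textbf{Example 1} (\textbf{Inverse power laws})
A repulsive force $r^{-k}$ gives $\gamma=\frac{k-5}{k-1}$ and $s=\frac1{k-1}$. \textbf{Hypothesis 2.1} holds exactly when $k>3$. This covers hard potentials, Maxwell molecules and moderately soft potentials.

\textbf{Example 2} (\textbf{Large data})
Suppose that $\beta(0)>0$ and that $f_0$ is any probability density with velocity moments of all orders. Its support contains arbitrarily close points with different velocities, so $t_*=0$. A solution exists on every interval $[0,T]$, and every solution is smooth for all $t>0$.

\textbf{Example 3} (\textbf{Atoms})
Let $f_0$ be a finite sum of Dirac masses at mutual distances larger than $r_\beta$, two of which are on a collision course. The free flow is a solution up to the first contact, and \textbf{Theorem \ref{T2}} continues it afterwards. So $t_*>0$ does occur. Immediately after $t_*$ all the atoms have disappeared, including those far away from the contact.

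\section{Frequency analysis}
\subsection{Regularization kernels}
To a scale $0<h\leq1$ we associate a time, a length and a velocity bound:
\[
\tau=h^{2s-\delta},\qquad\ell=h^{s/4},\qquad R=h^{-\epsilon}.
\]
The number $\epsilon\in(0,\delta/6]$ will be chosen later. By (\ref{kd}),
\begin{equation}
\tau h^{-2s}\ell^\kappa=h^{2\delta},\qquad\tau\ell^{-2s}\leq h^s,\qquad\tau^{1/2}\leq\ell. \label{scales}
\end{equation}
Constants never depend on $h$, $n$ or the current time. We write $O(h^\infty)$ for a quantity which is $O(h^N)$ for every $N$.

Let $\zeta=(\xi,\eta)$ be the Fourier variable of $(x,v)$, and let $|\zeta|_h=|(\tau h\xi,h\eta)|$. We fix a real even $m\in C_c^\infty(\R^6)$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We denote by $S_h$ the Fourier multiplier $m(\tau h\xi,h\eta)$, and we put $P_h=S_{h/2}-S_h$. These operators are convolutions with fixed Schwartz functions, rescaled by $\tau h\geq h^3$ in $x$ and by $h$ in $v$. The symbol of $P_h$ is supported in $\{1\leq|\zeta|_h\leq16\}$. In the sense of distributions,
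\begin{equation}
1-S_h=\sum_{j\geq0}P_{2^{-j}h}. \label{LP}
\end{equation}
If $\mu$ is a finite measure with velocity moments of all orders, the velocity moments of $|S_h\mu|$ and $|P_h\mu|$ are bounded uniformly in $h$. Hence, for every $p$,
\begin{equation}
\int_{|v|>R}\langle v\rangle^p\big(|\mu|+|S_h\mu|+|P_h\mu|\big)(dz)=O(h^\infty). \label{tail}
\end{equation}
If $F$ is bounded by $1$, then $S_hF$ is bounded by $C$ and has Lipschitz constant at most $Ch^{-3}$. So for two probability measures,
\begin{equation}
\|S_h(\mu-\mu')\|_{L^1}\leq Ch^{-3}d_{BL}(\mu,\mu'). \label{BL}
\end{equation}

\subsection{Four lemmas}
For $0<r\leq\infty$ we measure the size of a test function near $z$ by
\[
[\varphi]_{r}(z)=\sum_{i=0}^3h^i\sup_{|w|\leq r}|\nabla_v^i\varphi(x,v+w)|.
\]
The first lemma says that, at scale $h$, the operator $\A_u$ has size $h^{-2s}$ and is H\"older continuous in $u$.

\begin{lemma}\label{LA}
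Let $u,\tilde u\in\R^3$, $U=1+|u|+|\tilde u|$ and $0<\varepsilon\leq\pi$. Then
\begin{align*}
a)\quad&|\A_u^\varepsilon\varphi(z)|\leq Ch^{-2s}(|u|+h)^{\gamma+2s}\,[\varphi]_{\varepsilon U}(z),\\
b)\quad&|(\A_u^\varepsilon-\A_{\tilde u}^\varepsilon)\varphi(z)|\leq Ch^{-2s}U^3(|u-\tilde u|+h)^\kappa\,[\varphi]_{\varepsilon U}(z),\\
c)\quad&|(\A_u-\A_u^\ell)\varphi(z)|\leq Ch^{-2s}U^3\ell^\kappa\,[\varphi]_\infty(z).
\end{align*}
\end{lemma}

The second lemma describes the filling of vacuum.

\begin{lemma}\label{LS}
Let $f$ be a solution. Then $\Theta_t(\supp f_0)\subset\supp f_t$ for every $t$, and $\supp f_t=\R^6$ for every $t>t_*$.
\end{lemma}

Let $B_1,B_2,B_3\subset\R^3$ be the unit balls centered at the vertices of an equilateral triangle of side $10$. Every straight line is at distance at least $1$ from one of them. We fix nonzero Lipschitz functions $\chi_i$ with $0\leq\chi_i\leq1_{B_i}$. For a family $(g_t)$ of probability measures, our ellipticity condition at $(t,x)$ is
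\begin{equation}
\int\beta(x-x_*)\chi_i(v_*)\,g_t(dz_*)\geq c_1>0,\qquad i=1,2,3. \label{E}
\end{equation}
For $g=f$, the left hand side is continuous in $(t,x)$, and it is positive for $t>t_*$ by \textbf{Lemma \ref{LS}}. So \emph{(\ref{E}) holds for $f$, with a uniform $c_1$, on every compact subset of $(t_*,T]\times\R^3$.}

We now introduce the frozen dynamics. We are given a time $t_1$, a point $z_0=(x_0,v_0)$, an angle $\varepsilon\in[\ell,\pi]$, a function $\lambda$ with $\min(1,|u|^{-1})\leq\lambda(u)\leq1$, and probability measures $g_t$ with bounded velocity moments. The operators
\begin{equation}
L_t^{z_0}=\int\beta(x_0-x_*)\,\lambda(v_0-v_*)\,\A^\varepsilon_{v_0-v_*}\ g_t(dz_*) \label{frozen}
\end{equation}
have constant coefficients, and they generate a process $Y$ in $\R^3$ with independent increments. Let $F$ be a measurable function with
\begin{equation}
|F|\leq1,\qquad F=0\ \text{ outside }\{|x|\leq\rho,\ |v|\leq R\}. \label{F}
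\end{equation}
For $t_1-\tau\leq t\leq t_1$ we put
\begin{equation}
\varphi(t,z)=\E\big[(P_hF)(\Theta_{t_1-t}z+\Xi_t)\big],\qquad\Xi_t=\Big(\int_t^{t_1}(Y_r-Y_t)\,dr,\ Y_{t_1}-Y_t\Big). \label{phi}
\end{equation}
This is a Schwartz function of $z$. It solves the backward equation
\[
(\partial_t+v\cdot\nabla_x+L_t^{z_0})\varphi=0,\qquad\varphi(t_1)=P_hF.
\]

\begin{lemma}\label{LF}
i) The Fourier transform of $\varphi(t)$ is supported in $\{|\zeta|_h\geq1/2\}$, and $[\varphi(t)]_\infty\leq C$.

ii) If $|v_0|\leq2R$ and (\ref{E}) holds at $(t,x_0)$ for every $t\in[t_1-\tau,t_1]$, then $\|\varphi(t_1-\tau)\|_\infty=O(h^\infty)$.

iii) Let $N\geq2$ be even with $(N+1)\epsilon\leq s$. Suppose that $\varepsilon=\ell$, that $|v_0|\leq2R$, and that $F$ is supported in the cube of side $\ell$ centered at $z_0$. Then
\[
\sum_{i=0}^3h^i|\nabla_v^i\varphi(t,z)|\leq C_N\Big(1+\frac{|z-z_0|}{\ell}\Big)^{-N}.
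\]
All these bounds are uniform in $z_0$, $F$ and $\lambda$, and depend on $g$ only through its velocity moments and $c_1$.
\end{lemma}

The last lemma concerns the scheme.

\begin{lemma}\label{LE}
If $f_0$ has velocity moments of all orders, then for every $p\geq1$ and $t,t'\in[0,T]$,
\[
\sup_n\sup_{r\leq T}\E\langle V_r^n\rangle^p<\infty,\qquad\sup_n\E|Z_t^n-Z_{t'}^n|^2\leq C|t-t'|.
\]
\end{lemma}

\subsection{Proofs of Theorem \ref{T1}, Corollary \ref{C} and Theorem \ref{T2}}
Let $f$ be a solution with $t_*<T$. For $\sigma\geq0$ we consider the property
\[
(\mathbf H_\sigma)\qquad\text{for every }\rho>0\text{ and }t_0\in(t_*,T],\quad\sup_{t_0\leq t\leq T}\|(1-S_h)f_t\|_\rho=O(h^\sigma).
\]
The property $(\mathbf H_0)$ holds because $f_t$ is a probability measure. The following proposition is the heart of the paper.

\begin{proposition}\label{P}
For every $\sigma\geq0$, $(\mathbf H_\sigma)$ implies $(\mathbf H_{\sigma+\delta})$.
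\end{proposition}

\begin{proof}
We fix $\rho$ and $t_0>t_*$. We choose an even $N\geq8$ such that $\ell^{N-8}\leq h^\sigma$, and we take $\epsilon=\delta/(2N+6)$. Let $t_1\in[t_0,T]$, and let $h$ be small, so that $t_1-\tau\geq(t_*+t_0)/2$. By (\ref{LP}) and (\ref{tail}), it is enough to prove that
\begin{equation}
|\langle f_{t_1},P_hF\rangle|\leq Ch^{\sigma+\delta}\quad\text{for every }F\text{ satisfying (\ref{F})}. \label{goal}
\end{equation}

\textit{Step 1: Freezing.} We partition $\R^6$ into cubes of side $\ell$. We keep those which meet $\{|x|\leq\rho,|v|\leq R\}$, and we denote their centers by $z_c=(x_c,v_c)$. Their number is at most a power of $1/h$, and $|x_c|\leq\rho+1/2$, $|v_c|\leq2R$. Let $\varphi_c$ be the function (\ref{phi}) associated with the restriction of $F$ to the cube $c$, and with $z_0=z_c$, $\varepsilon=\ell$, $\lambda=1$, $g=f$. We put $\varphi=\sum_c\varphi_c$, so that $\varphi(t_1)=P_hF$.

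By \textbf{Lemma \ref{LF}} $ii)$, $\|\varphi(t_1-\tau)\|_\infty=O(h^\infty)$. Hence (\ref{weak}) and the backward equations give
\begin{equation}
\langle f_{t_1},P_hF\rangle=O(h^\infty)+\int_{t_1-\tau}^{t_1}\iint\mathcal R_t(z,z_*)f_t(dz)f_t(dz_*)\,dt. \label{dual}
\end{equation}
Here, with $u=v-v_*$ and $u_c=v_c-v_*$,
\begin{equation}
\mathcal R_t(z,z_*)=\beta(x-x_*)\A_u\varphi(t,z)-\sum_c\beta(x_c-x_*)\A^\ell_{u_c}\varphi_c(t,z). \label{R}
\end{equation}
From now on we omit $t$.

\textit{Step 2: The kernel $\mathcal R$ is small.} We write
\[
\mathcal R=\beta(x-x_*)(\A_u-\A_u^\ell)\varphi+\sum_c\beta(x-x_*)(\A_u^\ell-\A_{u_c}^\ell)\varphi_c+\sum_c\big(\beta(x-x_*)-\beta(x_c-x_*)\big)\A_{u_c}^\ell\varphi_c.
\]
Let $\omega_c(z)=1+|z-z_c|/\ell$ and $U=1+|u|+|u_c|\leq CR\langle v\rangle\langle v_*\rangle$. \textbf{Lemma \ref{LF}} $iii)$ gives
\[
[\varphi_c]_{\ell U}(z)\leq CU^N\omega_c(z)^{-N}.
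\]
Moreover, both $(|u-u_c|+h)^\kappa$ and $|\beta(x-x_*)-\beta(x_c-x_*)|$ are at most $C\ell^\kappa\omega_c(z)$. The sum $\sum_c\omega_c^{-7}$ is bounded, and $\omega_c\geq1/(2\ell)$ when $|x|\geq\rho+1$. Therefore
\[
\sum_c\omega_c(z)^{1-N}\leq C\big(1_{\{|x|<\rho+1\}}+\ell^{N-8}\big).
\]
The right hand side does not depend on $v$, so it also bounds $[\varphi]_\infty(z)$. We apply \textbf{Lemma \ref{LA}} $c)$, $b)$ and $a)$ to the three terms of $\mathcal R$, in this order, and we obtain
\begin{equation}
|\mathcal R(z,z_*)|\leq Ch^{-2s}\ell^\kappa\big(R\langle v\rangle\langle v_*\rangle\big)^{N+3}\big(1_{\{|x|<\rho+1\}}+h^\sigma\big). \label{Rbound}
\end{equation}
We also note that $\mathcal R=0$ when $|x|<\rho+1$ and $|x_*|\geq\rho':=\rho+1+r_\beta$.

\textit{Step 3: The kernel $\mathcal R$ does not see low frequencies.} Let $f^{\rm lo}=S_{16h}f$. This is a bounded integrable function with finite velocity moments, and its Fourier transform is supported in $\{|\zeta|_h\leq1/8\}$. We claim that
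\begin{equation}
\iint\mathcal R(z,z_*)f^{\rm lo}(z)f^{\rm lo}(z_*)\,dz\,dz_*=0. \label{cancel}
\end{equation}
For a fixed $u$, the operator $\A^\varepsilon_u$ commutes with translations. By \textbf{Lemma \ref{LF}} $i)$, the functions $\A_u^\varepsilon\varphi_c$ thus have their Fourier support in $\{|\zeta|_h\geq1/2\}$. So for each fixed $z_*$, every term of the sum over $c$ in (\ref{R}) is orthogonal to $f^{\rm lo}$.

In the first term of (\ref{R}) we substitute $z_*=z-(y,u)$. Its contribution becomes
\[
\iint\beta(y)\Big(\int\A_u\varphi(z)\ f^{\rm lo}(z)\,f^{\rm lo}(z-(y,u))\,dz\Big)dy\,du.
\]
For fixed $(y,u)$, the product $f^{\rm lo}(\cdot)f^{\rm lo}(\cdot-(y,u))$ has its Fourier support in $\{|\zeta|_h\leq1/4\}$. Hence the inner integral vanishes, and (\ref{cancel}) is proved.

\textit{Step 4: Conclusion.} Let $f^{\rm hi}=f-f^{\rm lo}$. By $(\mathbf H_\sigma)$ and (\ref{tail}),
\[
\int_{|x|<\rho'}\langle v\rangle^{N+3}|f^{\rm hi}|(dz)\leq CR^{N+3}h^\sigma.
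\]
By (\ref{cancel}), we may replace $f\otimes f$ in (\ref{dual}) by $f^{\rm hi}\otimes f+f^{\rm lo}\otimes f^{\rm hi}$. On $\{|x|<\rho+1\}$ we use (\ref{Rbound}) and the last inequality. On the complement we use the factor $h^\sigma$ in (\ref{Rbound}) and the moment bounds. With (\ref{scales}), we find
\[
|\langle f_{t_1},P_hF\rangle|\leq O(h^\infty)+C\tau h^{-2s}\ell^\kappa R^{2N+6}h^\sigma\leq Ch^{2\delta}h^{-\delta}h^\sigma.
\]
This is (\ref{goal}).
\end{proof}

\textbf{Proof of Theorem \ref{T1}:}
For $t<t_*$ we have $\beta(x-x_*)|v-v_*|=0$ almost everywhere for $f_t\otimes f_t$. The collision term in (\ref{weak}) then vanishes, which gives $a)$. Part $c)$ and the statement on the support follow from \textbf{Lemma \ref{LS}}.

By \textbf{Proposition \ref{P}}, $(\mathbf H_\sigma)$ holds for every $\sigma$. For a multi-index $j$ we have $\partial^jP_h=(\partial^jS_{h/4})P_h$. The kernel of $\partial^jS_{h/4}$ has mass $O(h^{-3|j|})$, and mass $O(h^\infty)$ outside the unit ball. Together with (\ref{tail}), this shows that
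\[
\sup_{t_0\leq t\leq T}\int_{|x|<\rho}\langle v\rangle^q|\partial^jP_hf_t|\,dz=O(h^\infty).
\]
Let $\mathcal X$ be the Fr\'echet space of smooth functions $p$ on $\R^6$ for which all the seminorms $\sup_{|x|\leq\rho,\,v}\langle v\rangle^q|\partial^jp|$ are finite. By (\ref{LP}) and the Sobolev embedding, $f_t$ has a density $p_t$, and $(p_t)_{t_0\leq t\leq T}$ is bounded in $\mathcal X$.

It remains to differentiate in time. For $p,g\in\mathcal X$ we define a distribution by
\[
\langle\mathcal Q(g,p),\varphi\rangle=\iint\beta(x-x_*)\A_{v-v_*}\varphi(z)\,p(z)g(z_*)\,dz\,dz_*.
\]
By translation invariance, $\mathcal Q$ obeys the Leibniz rule in $(x,v)$. Let $\chi\in C_c^\infty(\R^3)$ and let $v^k$ be a monomial. By (\ref{taylor}), the value of $\partial^j\mathcal Q(g,p)$ on the function $\chi(x)v^ke^{i\zeta\cdot z}$ is at most $(1+|\zeta|)^2$ times a product of seminorms of $g$ and $p$. Since $j$ is arbitrary, the Fourier transform of $\chi v^k\mathcal Q(g,p)$ decays faster than any power. So $\mathcal Q$ is a continuous bilinear map from $\mathcal X\times\mathcal X$ to $\mathcal X$.

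Now (\ref{weak}) reads $\partial_tp_t=-v\cdot\nabla_xp_t+\mathcal Q(p_t,p_t)$. It shows first that $t\mapsto p_t$ is Lipschitz from $[t_0,T]$ to $\mathcal X$, and then by induction that it is $C^\infty$. This proves (\ref{smooth}). \qed

\bigskip

\textbf{Proof of Corollary \ref{C}:}
By (\ref{BL}) and $(\mathbf H_\sigma)$, we have $\|S_h\hat f-f_t\|_\rho\leq C(h^{-3}r+h^\sigma)$. We take $\sigma=3/\varepsilon$. \qed

\bigskip

\textbf{Proof of Theorem \ref{T2}:}

\textit{Proof of a).} By \textbf{Lemma \ref{LE}}, the family $(f_t^n)_{n,t}$ is tight, and the maps $t\mapsto f_t^n$ are equicontinuous for $d_{BL}$. Ascoli's theorem provides a limit $f$, which satisfies (\ref{mom}). For $\varphi\in C_b^2$, It\^o's formula gives
\[
\frac d{dt}\E\varphi(Z_t^n)=\E\big[V_t^n\cdot\nabla_x\varphi(Z_t^n)\big]+\E\int\beta(X^n_{\ut}-x_*)\lambda(V^n_{\ut}-v_*)\A_{V^n_{\ut}-v_*}\varphi(Z_t^n)\,f^n_{\ut}(dz_*).
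\]
We have $Z_t^n-Z^n_{\ut}\to0$ in $L^2$, and $\lambda\to1$ locally uniformly. The function $\beta\A\varphi$ is continuous, with polynomial growth in the velocities. By the moment bounds we may pass to the limit, and we obtain (\ref{weak}).

\medskip
\textit{Proof of b).} We fix $\rho$ and $t_0\in(t_*,T)$, and we take $\epsilon=\delta/6$. By $a)$, for $n$ large enough in the subsequence, $f^n$ satisfies (\ref{E}) on $[t_0,T]\times\{|x|\leq\rho+3\}$, with $c_1$ independent of $n$. Let $0\leq\chi\leq1$ be a Lipschitz function, equal to $1$ on $\{|x|\leq\rho+2\}$ and supported in $\{|x|\leq\rho+3\}$. We define a measure $\tilde f$ by
\[
\langle\tilde f,\varphi\rangle=\E\big[\chi(X^n_{T-\Delta})\varphi(Z_T^n)\big].
\]
By \textbf{Lemma \ref{LE}} and Markov's inequality,
\begin{equation}
\|f_T^n-\tilde f\|_{\rho+1}\leq\mathbb P(|X^n_T-X^n_{T-\Delta}|\geq1)\leq C\Delta. \label{ftilde}
\end{equation}

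We will show that $\|P_h\tilde f\|_\rho\leq Ch^\delta$, uniformly in $n$. Let $h$ be small, let $r=T-\tau$, and let $\bar Z=(\bar X,\bar V)=Z^n_{\underline r}$. For $t\in[r,T)$ we have $\ut-\underline r\leq2\tau$: the difference is $0$ if $\tau\leq\Delta$, and at most $\tau+\Delta$ otherwise. Therefore
\begin{equation}
\E|Z^n_{\ut}-\bar Z|^2\leq C\tau\qquad\text{for }t\in[r,T). \label{incr}
\end{equation}
Given $F$ as in (\ref{F}), let $\varphi$ be the function (\ref{phi}) with $t_1=T$, $z_0=\bar Z$, $\varepsilon=\pi$, $g_t=f^n_{\ut}$ and the function $\lambda$ of the scheme. It is measurable with respect to the past at time $r$. In the notation (\ref{frozen}), the generator (\ref{euler}) is $L_t^{Z^n_{\ut}}$.

By (\ref{incr}), replacing $\chi(X^n_{T-\Delta})$ by $\chi(\bar X)$ costs $O(\tau^{1/2})$. It\^o's formula then gives
\[
\langle\tilde f,P_hF\rangle=O(\tau^{1/2})+\E\big[\chi(\bar X)\varphi(r,Z_r^n)\big]+\int_r^T\E\Big[\chi(\bar X)\big(L_t^{Z^n_{\ut}}-L_t^{\bar Z}\big)\varphi(t,Z_t^n)\Big]dt.
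\]
The second term is $O(h^\infty)$, by \textbf{Lemma \ref{LF}} $i)$, $ii)$ and because $\mathbb P(|\bar V|>2R)=O(h^\infty)$. For the third term we use \textbf{Lemma \ref{LA}} $a)$, $b)$ and the H\"older continuity of $\beta$ and $\lambda$. The expectation is at most
\[
Ch^{-2s}\,\E\Big[\big(1+|V^n_{\ut}|+|\bar V|\big)^3\big(|Z^n_{\ut}-\bar Z|+h\big)^\kappa\Big]\leq Ch^{-2s}(\tau^{1/2}+h)^\kappa\leq Ch^{-2s}\ell^\kappa.
\]
By (\ref{scales}) and (\ref{tail}), we get $\|P_h\tilde f\|_\rho\leq Ch^\delta$. Then (\ref{LP}) gives $\|(1-S_h)\tilde f\|_\rho\leq Ch^\delta$.

Finally we write
\[
f_T^n-f_T=(1-S_h)(f_T^n-\tilde f)+(1-S_h)\tilde f+S_h(f_T^n-f_T)-(1-S_h)f_T.
\]
By (\ref{ftilde}), the first term has norm at most $C\Delta+O(h^\infty)$. With (\ref{BL}) and $(\mathbf H_\delta)$, we obtain
\[
\|f_T^n-f_T\|_\rho\leq C\big(\Delta+h^\delta+h^{-3}d_{BL}(f_T^n,f_T)\big).
\]
The choice $h=(d_{BL}(f_T^n,f_T)+\Delta)^{1/4}$ gives (\ref{TV}). Since $(f_T^n)$ is tight, $d_{TV}(f_T^n,f_T)\to0$. \qed

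\section{Proofs}
\subsection{The collision operator}
Here we prove \textbf{Lemma \ref{LA}}. By homogeneity, we may assume in each case that the bracket $[\varphi]$ on the right hand side equals $1$.

\textbf{Proof of $a)$:} If $|u|\leq h$, then (\ref{taylor}) gives the bound $C(|u|^{\gamma+1}h^{-1}+|u|^{\gamma+2}h^{-2})$. This is at most $Ch^\gamma$, because $\gamma>-1$. If $|u|>h$, we put $\theta_h=h/|u|$. We use (\ref{taylor}) for $\theta\leq\theta_h$ and the bound on $\varphi$ for $\theta>\theta_h$. We get
\[
C|u|^\gamma\Big(\theta_h^{-2}\int_0^{\theta_h}\theta^{1-2s}d\theta+\int_{\theta_h}^\infty\theta^{-1-2s}d\theta\Big)\leq C|u|^\gamma\theta_h^{-2s}=Ch^{-2s}|u|^{\gamma+2s}.
\]

\textbf{Proof of $b)$:} If $|u|\leq2(|u-\tilde u|+h)$, we apply $a)$ to each term and use $\kappa\leq\gamma+2s<3$. Otherwise $|u|>h$, and $a:=|u-\tilde u|/|u|\leq1/2$. We couple the two collisions, as in Tanaka \cite{Ta}. Let $M$ be the product of a rotation and a dilation such that $Mu=\tilde u$ and $|M-I|\leq Ca$. Then $w(\tilde u,\theta,Me/|Me|)=Mw(u,\theta,e)$, so that
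\[
\Big(\frac{|u|}{|\tilde u|}\Big)^\gamma\A_{\tilde u}^\varepsilon\varphi(z)-\A_u^\varepsilon\varphi(z)=|u|^\gamma\int_0^\varepsilon b(\theta)\int_{\mathbb S_u}G(w)\,de\,d\theta,
\]
where $G(w)=\varphi(x,v+Mw)-\varphi(x,v+w)$. The prefactor on the left is $1+O(a)$. By $a)$, replacing it by $1$ costs $Cah^{-2s}|u|^{\gamma+2s}$.

We have $G(0)=0$ and $|\nabla G(0)|\leq Ca/h$. On the ball $\{|w|\leq\varepsilon|u|/2\}$ we also have
\[
|\nabla^2G(w)|\leq Cah^{-2}\ \text{ if }|w|\leq h,\qquad|G(w)|\leq C\min(1,a|w|/h)\leq C(a|w|/h)^s.
\]
We split the integral at $\theta_h$ as before. The small angles contribute $Ca|u|^\gamma\theta_h^{-2s}$. The large ones contribute
\[
Ca^s|u|^\gamma\int_{\theta_h}^\infty(\theta/\theta_h)^s\,\theta^{-1-2s}d\theta\leq Ca^s|u|^\gamma\theta_h^{-2s}.
\]
The total is at most $Ch^{-2s}a^\kappa|u|^{\gamma+2s}\leq Ch^{-2s}U^3|u-\tilde u|^\kappa$.

\textbf{Proof of $c)$:} If $|u|\leq\ell$, we apply $a)$ to each term. If $|u|>\ell$, we use $-2s<\gamma\leq1$. The total rate of the angles $\theta>\ell$ is at most
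\[
C|u|^\gamma\ell^{-2s}\leq CU\ell^{-4s}=CUh^{-s^2}\leq CUh^{-2s}\ell^\kappa.\qquad\qed
\]

\subsection{The support}
Here we prove \textbf{Lemma \ref{LS}}. For $t<T$ we define the closed set
\[
\mathcal S_t=\{z:\ \Theta_{r-t}z\in\supp f_r\ \text{ for every }r\in(t,T]\}.
\]

\textbf{Step 1} We construct a barrier. Fix $t<T$, $z_0\in\R^6$ and $a>0$. For $r\in[t,T]$ we put
\[
q(r,z)=a(1+r-t)-|\Theta_{t-r}z-z_0|^2,\qquad\varphi=q_+^4.
\]
The function $\varphi$ has compact support, and $(\partial_r+v\cdot\nabla_x)q=a$. We split the jumps according to whether $|w|\leq\varepsilon$ or $|w|>\varepsilon$. By (\ref{w}), this is a condition on $\theta$ and $|u|$ only.

The small jumps satisfy $\theta\leq\pi\min(1,\varepsilon/|u|)$. By (\ref{taylor}), on the set $\{q>0\}$ their contribution to $\A_uq$ is bounded in absolute value by
\[
C(|u|^{\gamma+1}+|u|^{\gamma+2})\min(1,\varepsilon/|u|)^{2-2s}\leq C\varepsilon^{\min(\gamma+1,\,2-2s)}\langle u\rangle^3.
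\]
For $\varepsilon$ small, the integral of this bound against $\beta(x-x_*)f_r(dz_*)$ is at most $a$. Since $y\mapsto y_+^4$ is convex, the time derivative, the transport and the small jumps together contribute at least $4q_+^3(a-a)=0$ when applied to $\varphi$.

The large jumps have total rate at most $C\varepsilon^{-2s}|u|^{\gamma+2s}$. As $\gamma+2s>0$, the integral of this rate against $\beta(x-x_*)f_r(dz_*)$ is bounded by a constant $\Lambda$ on the support of $\varphi$. We conclude that
\begin{equation}
\frac d{dr}\langle f_r,\varphi(r)\rangle\geq-\Lambda\langle f_r,\varphi(r)\rangle+\mathcal G(r), \label{barrier}
\end{equation}
where
\[
\mathcal G(r)=\iint\beta(x-x_*)\int_{|w|>\varepsilon}\varphi(r,x,v+w)\,\mu_{v-v_*}(dw)\,f_r(dz)f_r(dz_*)\geq0.
\]
As $a\to0$, the support of $\varphi(r)$ shrinks to the point $\Theta_{r-t}z_0$. So $z_0\in\mathcal S_t$ as soon as, for every $a>0$, we have $\langle f_r,\varphi(r)\rangle>0$ for all $r>t$. If $z_0\in\supp f_t$, this holds by (\ref{barrier}). Hence $\supp f_t\subset\mathcal S_t$, which gives the first assertion of the lemma.

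\textbf{Step 2} We show that $\mathcal S_t$ is stable under collisions. Let $z,z_*\in\mathcal S_t$ with $\beta(x-x_*)>0$ and $v\neq v_*$. Let $w=w(v-v_*,\theta,e)$ with $0<\theta<\theta_0$. We claim that $(x,v+w)$ and $(x_*,v_*-w)$ belong to $\mathcal S_t$. Since $\beta$ is even, it is enough to treat the first point.

Suppose first that $z,z_*\in\supp f_t$. We use Step 1 with $z_0=(x,v+w)$ and $\varepsilon<|w|/2$. By the lower bound on $b$ and by continuity, the integrand of $\mathcal G$ is bounded below by a positive constant in a neighborhood of $(t,z,z_*)$. Open neighborhoods of $z$ and $z_*$ have positive $f_r$-mass for $r$ close to $t$, by weak continuity. So $\mathcal G(r)>0$ for these $r$, and (\ref{barrier}) gives $z_0\in\mathcal S_t$.

In general, we apply this at a time $t'>t$ close to $t$, to the points $\Theta_{t'-t}z$ and $\Theta_{t'-t}z_*$ of $\supp f_{t'}$. We obtain $(x+(t'-t)v,\,v+w)\in\mathcal S_{t'}$. The claim follows by letting $t'\downarrow t$, because each $\supp f_r$ is closed.

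\textbf{Step 3} We fill the velocity space. Let $z,z_*$ be as in Step 2, and put
\[
A=\{v':(x,v')\in\mathcal S_t\},\qquad A_*=\{v':(x_*,v')\in\mathcal S_t\}.
\]
Finitely many collisions of angle less than $\theta_0$ turn the relative velocity into any direction. So whenever $v_1\in A$ and $v_2\in A_*$ are distinct, both $A$ and $A_*$ contain the sphere with diameter $[v_1,v_2]$. In particular they contain a common sphere, say of radius $r_0>0$. The spheres whose diameters are the chords of length $\sqrt2r_0$ of this sphere cover the concentric ball of radius $\sqrt2r_0$. By iteration, $A=A_*=\R^3$.

\textbf{Step 4} We fill the position space. Let $t''>t_*$. By the definition of $t_*$, there is $t<t''$ such that $\supp f_t$ contains a pair $z,z_*$ as in Step 2. By Step 3, $\{x\}\times\R^3\subset\mathcal S_t$. Take $t'\in(t,t'')$. Then
\[
\Big(y,\frac{y-x}{t'-t}\Big)\in\supp f_{t'}\qquad\text{for every }y\in\R^3.
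\]
Given $y$, we choose $y_*\neq y$ with $\beta(y-y_*)>0$. The two corresponding velocities are different, so Step 3 at time $t'$ gives $\{y\}\times\R^3\subset\mathcal S_{t'}$. Thus $\mathcal S_{t'}=\R^6$, and $\supp f_{t''}=\R^6$. \qed

\subsection{The frozen dynamics}
Here we prove \textbf{Lemma \ref{LF}}.

\textbf{Proof of $i)$:} Averaging over $\Xi_t$ does not enlarge the Fourier support. Composition with $\Theta_r$ sends the frequency $(\xi,\eta)$ to $(\xi,\eta+r\xi)$. For $0\leq r\leq\tau$, this changes $|\zeta|_h$ by a factor between $1/2$ and $2$, which gives the first statement. Next, $\nabla_v(\psi\circ\Theta_r)=((r\nabla_x+\nabla_v)\psi)\circ\Theta_r$, and all the functions $(\tau h\nabla_x)^i(h\nabla_v)^jP_hF$ are bounded uniformly in $h$. This gives the second statement.

\textbf{Proof of $ii)$:} Let $1\leq|\zeta|_h\leq16$. We put $\eta_r=\eta+(t_1-r)\xi$, so that $|\eta_r|\leq32/h$ and $\zeta\cdot\Xi_{t_1-\tau}=\int_{t_1-\tau}^{t_1}\eta_r\cdot dY_r$. With $u=v_0-v_*$, the L\'evy-Khintchine formula gives
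\[
-\log\big|\E e^{i\zeta\cdot\Xi_{t_1-\tau}}\big|=\int_{t_1-\tau}^{t_1}\!\int\beta(x_0-x_*)\lambda(u)\int\big(1-\cos(\eta_r\cdot w)\big)\mu^\varepsilon_u(dw)\,g_r(dz_*)\,dr.
\]
For each $r$ with $\eta_r\neq0$, we choose a ball $B_i$ at distance at least $1$ from the line $v_0+\R\eta_r$. For $v_*\in B_i$ we have $1\leq|u|\leq CR$ and $|u\times\eta_r|\geq|\eta_r|$.

We keep only the angles $\theta\leq\theta_0h/(32|u|)$. They are smaller than $\varepsilon$ and than $\theta_0$, and they satisfy $|\eta_r\cdot w|\leq1$. By (\ref{w}),
\[
\int_{\mathbb S_u}(\eta_r\cdot w)^2de\geq\frac\pi4\sin^2\theta\,|u\times\eta_r|^2.
\]
Since $\lambda(u)\geq1/|u|$ and $\gamma+2s>0$, we deduce that for $v_*\in B_i$,
\[
\lambda(u)\int\big(1-\cos(\eta_r\cdot w)\big)\mu_u^\varepsilon(dw)\geq c|u|^{\gamma-1}\Big(\frac h{|u|}\Big)^{2-2s}|\eta_r|^2\geq cR^{-3}h^{2-2s}|\eta_r|^2.
\]
Moreover,
\[
\int_{t_1-\tau}^{t_1}|\eta_r|^2dr\geq c\tau(|\eta|^2+\tau^2|\xi|^2)\geq c\tau h^{-2}.
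\]
By (\ref{E}), and because $\epsilon\leq\delta/6$, we obtain
\[
\big|\E e^{i\zeta\cdot\Xi_{t_1-\tau}}\big|\leq\exp(-cR^{-3}h^{-\delta})\leq\exp(-ch^{-\delta/2}).
\]
The $L^1$ norm of the Fourier transform of $P_hF$ is at most a power of $1/h$, by (\ref{F}). Fourier inversion concludes the proof.

\textbf{Proof of $iii)$:} Consider an increment of $Y$ inside $[t_1-\tau,t_1]$. Its mean is at most $C\tau R^2\ell^{2-2s}$. Its cumulants of order $p\geq2$ are at most $C\tau R^{p+1}\ell^{p-2s}$. By (\ref{scales}), and because $R^{N+1}\leq h^{-s}$, the cumulants of order $p$ are thus $O(\ell^p)$ for $1\leq p\leq N$. It follows that $\E|\Xi_t|^N\leq C\ell^N$.

The kernel of $P_h$ is a Schwartz function at scales smaller than $\ell$. Hence, for $i+j\leq3$,
\[
|(\tau h\nabla_x)^i(h\nabla_v)^jP_hF(z)|\leq C_N\big(1+|z-z_0|/\ell\big)^{-N}.
\]
Finally $\tau|v_0|\leq2\ell$, so that
\[
1+|z-z_0|/\ell\leq C\big(1+|\Theta_{t_1-t}z+\Xi_t-z_0|/\ell\big)\big(1+|\Xi_t|/\ell\big).
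\]
We differentiate (\ref{phi}) as in $i)$ and combine these three estimates. \qed

\section{Appendix}
We prove \textbf{Lemma \ref{LE}}. Let $M_p(t)=\E\langle V_t^n\rangle^p$, and let $p\geq2$ be even.

We first recall Povzner's inequality \cite{Po}, in the form that we need. By (\ref{w}),
\[
\langle v+w\rangle^2=a+y,\qquad\langle v_*-w\rangle^2=a_*-y,
\]
where
\[
a=\cos^2\tfrac\theta2\,\langle v\rangle^2+\sin^2\tfrac\theta2\,\langle v_*\rangle^2,\qquad a_*=\langle v\rangle^2+\langle v_*\rangle^2-a,\qquad y=\sin\theta\,|u|\,e\cdot v.
\]
We have $\int y\,de=0$ and $|y|\leq\theta|v\times v_*|\leq\theta|v||v_*|$. By convexity, $a^{p/2}+a_*^{p/2}\leq\langle v\rangle^p+\langle v_*\rangle^p$. Expanding in powers of $y$, we get for $p\geq4$
\[
\int_{\mathbb S_u}\big(\langle v+w\rangle^p+\langle v_*-w\rangle^p-\langle v\rangle^p-\langle v_*\rangle^p\big)de\leq C\theta^2|v|^2|v_*|^2(\langle v\rangle+\langle v_*\rangle)^{p-4}.
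\]
For $p=2$ the left hand side is zero. We use this when $|u|\geq1$, and we use (\ref{taylor}) when $|u|\leq1$. Since $-1<\gamma\leq1$, we find
\begin{equation}
(\A_u\langle\cdot\rangle^p)(v)+(\A_{-u}\langle\cdot\rangle^p)(v_*)\leq C1_{\{p\geq4\}}\big(\langle v\rangle^p\langle v_*\rangle^2+\langle v\rangle^2\langle v_*\rangle^p\big). \label{povzner}
\end{equation}

Let $r$ be a grid point and $t\in[r,r+\Delta]$. Conditionally on $Z_r^n=z$, the increment $V_t^n-V_r^n$ is infinitely divisible. By the definition of $\lambda$, its cumulants of order $j\geq1$ are bounded by
\[
C\Delta\int\lambda(u)|u|^{\gamma+j}f_r^n(dz_*)\leq C\Delta^{1/2}\big(\langle v\rangle^j+M_j(r)\big).
\]
The function $\langle\cdot\rangle^p$ is a polynomial, so the conditional expectation of $\langle V_t^n\rangle^p-\langle v\rangle^p$ is a polynomial in these cumulants. Its linear part is $t-r$ times the generator (\ref{euler}) applied to $\langle\cdot\rangle^p$. Every other term contains at least two cumulants. By the inequalities of H\"older and Young, it is bounded by $C\Delta(\langle v\rangle^p+M_p(r))$.

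We integrate against $f_r^n(dz)$. As $\beta$ and $\lambda$ are even, the linear part can be symmetrized in $(z,z_*)$, and (\ref{povzner}) yields
\[
M_2(t)\leq(1+C\Delta)M_2(r),\qquad M_p(t)\leq\big(1+C\Delta M_2(r)\big)M_p(r).
\]
Iterating the first inequality, and then the second, we obtain the moment bounds.

Finally, $V^n$ is the sum of a martingale and a drift. The density of the predictable quadratic variation of the martingale is at most $C\langle V^n_{\ut}\rangle^3$, and the density of the drift is at most $C\langle V^n_{\ut}\rangle^2$. Hence $\E|V_t^n-V_{t'}^n|^2\leq C|t-t'|$. The estimate for $X^n$ follows from $X_t^n-X_{t'}^n=\int_{t'}^tV_r^ndr$. \qed

\end{document}
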